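# The Dong–Goldschmidt–Martin duality directly from stick-breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the coagulation–fragmentation duality between PD(α, θ) and PD(α, θ+1), for all 0 ≤ α < 1 and θ > −α, using only the stick-breaking definition and two identities for beta densities. The idea is to list the blocks after fragmentation in a suitable random order. In that order they obey the stick-breaking recursion for PD(α, θ+1), and the new fragments are marked by exactly the coins of the coagulation operator. The proof needs no subordinators and no exchangeable partitions. It does not even use the fact that the first stick is a size-biased pick, which comes out as a corollary.

## 1. The theorem and its known proofs

Fix $0\le\alpha<1$ throughout. For $t>-\alpha$, let $\mathrm{GEM}(t)$ be the law of the sequence
$$P_n=W_n\prod_{j<n}(1-W_j),\qquad W_j\sim\mathrm{Beta}(1-\alpha,\,t+j\alpha)\ \text{independent}.$$
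Its terms sum to 1 almost surely, because the expected remainder $\prod_{j\le n}\bigl(1-\frac{1-\alpha}{1+t+(j-1)\alpha}\bigr)$ tends to 0. As in [2, Definition 2.1], $\mathrm{PD}(\alpha,t)$ is the law of the decreasing rearrangement $P^\downarrow$.

Let $x$ be a sequence of positive masses with sum 1. A *size-biased index* of $x$ is a random $I$ with $\mathbb P(I=j\mid x)=x_j$. The two operators are as follows.

- $\mathrm{Frag}_\alpha(x)$: take a size-biased index $I$ and an independent $\eta\sim\mathrm{PD}(\alpha,1-\alpha)$. Replace $x_I$ by $x_I\eta_1,x_I\eta_2,\dots$, and rank the result.
- $\mathrm{Coag}_{\alpha,\theta}(x)$: take $H\sim\mathrm{Beta}\bigl(\frac{1-\alpha}{\alpha},\frac{\theta+\alpha}{\alpha}\bigr)$, or $H=\frac1{\theta+1}$ if $\alpha=0$. Given $H$, mark each term independently with probability $H$. Replace the marked terms by their sum, and rank the result.

**Theorem 1** (Dong, Goldschmidt and Martin [2, Theorem 3.1]). *Let $0\le\alpha<1$ and $\theta>-\alpha$. For random decreasing sequences $X,Y$ of positive masses with sum 1, the following are equivalent.*

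(i) *$X\sim\mathrm{PD}(\alpha,\theta)$ and, given $X$, $Y\sim\mathrm{Frag}_\alpha(X)$.*

(ii) *$Y\sim\mathrm{PD}(\alpha,\theta+1)$ and, given $Y$, $X\sim\mathrm{Coag}_{\alpha,\theta}(Y)$.*

### Earlier proofs

The case $\alpha=0$ is due to Bertoin and Goldschmidt [1]. The simplest earlier proof of the full theorem that I know is the first proof in [2]. It treats $\alpha=0$ and $\alpha>0$ separately, and it imports three theorems:

1. the representation of $\mathrm{PD}(0,\theta)$ by a gamma subordinator (Kingman [6]);
2. the representation of $\mathrm{PD}(\alpha,\theta)$ by a tempered stable subordinator stopped at a gamma time (Pitman and Yor [10, Proposition 21]);
3. the fact that the first GEM stick is a size-biased pick from the ranked sequence (Perman, Pitman and Yor [8]; see [2, Proposition 2.2]).

The second proof in [2] goes through random recursive trees in five lemmas. It uses the Chinese restaurant process and the limit theorem for Pólya urns.

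James [4] derives this duality and Pitman's together, using Cauchy–Stieltjes transforms and stochastic equations for Poisson–Dirichlet bridges. Extensions to other laws built from stable subordinators are in [3, 5]. A route through Pitman's sampling formula would first have to connect that formula to stick-breaking. An elementary proof of that connection is itself the subject of a paper [7].

### What is new

The contribution is the proof in Section 2. It imports none of the results above, treats all parameters together, and needs only one two-variable change of variables.

It also gives more than Theorem 1. Proposition 3 is an ordered form of the duality, holding before the masses are ranked, and fact 3 above follows from it. I have not found this proof or Proposition 3 in the literature.

Three ingredients have precedents. Sethuraman [11] identifies a stick-breaking law by a first-step equation and conjugacy. The unordered content of Lemma 2 is known from the subordinator and bridge representations [2, 4]. The riffle below is a mass-weighted version of the Gilbert–Shannon–Reeds card shuffle.

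## 2. The proof

### 2.1 Three elementary facts

The first fact restates the definition of GEM.

**(S)** $P\sim\mathrm{GEM}(t)$ if and only if $P=(W,(1-W)P')$, where $W\sim\mathrm{Beta}(1-\alpha,t+\alpha)$ and $P'\sim\mathrm{GEM}(t+\alpha)$ are independent.

**(A)** Let $V\sim\mathrm{Beta}(a,b)$, and toss a coin that shows heads with probability $V$. Then heads has probability $a/(a+b)$. Given heads, $V\sim\mathrm{Beta}(a+1,b)$. Given tails, $V\sim\mathrm{Beta}(a,b+1)$.

To see this, multiply the beta density by $v$ or by $1-v$.

**(B)** Let $V\sim\mathrm{Beta}(r+s,t)$ and $U\sim\mathrm{Beta}(r,s)$ be independent. Define $W$ and $V'$ by
$$\bigl(VU,\ V(1-U),\ 1-V\bigr)=\bigl(W,\ (1-W)V',\ (1-W)(1-V')\bigr).$$
Then $W\sim\mathrm{Beta}(r,s+t)$ and $V'\sim\mathrm{Beta}(s,t)$ are independent.

Indeed, the triple $(x,y,z)$ on the left has density proportional to $x^{r-1}y^{s-1}z^{t-1}$ on the simplex, the Jacobian being $v$. Substituting the right side, with Jacobian $1-w$, gives the product of the two stated densities.

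### 2.2 The coagulation side

A *list* is an infinite sequence of positive masses, each coloured red or blue. For a law $\mu$ on lists, let $\mathrm{Red}_t\,\mu$ be the law of
$$(W,\ (1-W)Z),\qquad W\sim\mathrm{Beta}(1-\alpha,t+\alpha)\ \text{ and }\ Z\sim\mu\ \text{ independent},$$
where the first term is red and the others keep their colours from $Z$. Define $\mathrm{Blue}_t\,\mu$ in the same way, with a blue first term. It is immediate that:

**(∗)** The law of the first $n+1$ terms under $\mathrm{Red}_t\,\mu$ or $\mathrm{Blue}_t\,\mu$ depends on $\mu$ only through the law of its first $n$ terms.

For $a,b>0$, let $C_{a,b}$ be the law of the following list. The masses are $\mathrm{GEM}(a+b)$. Independently take $H\sim\mathrm{Beta}(a/\alpha,b/\alpha)$, or $H=a/(a+b)$ if $\alpha=0$. Given the masses and $H$, colour each term red with probability $H$ and blue otherwise, independently.

By (A), the first term is red with probability $a/(a+b)$. Conditioning on red changes $a$ to $a+\alpha$ in the law of $H$, and conditioning on blue changes $b$ to $b+\alpha$. These statements hold trivially when $\alpha=0$. Together with (S), they give
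$$C_{a,b}=\frac a{a+b}\,\mathrm{Red}_{a+b}\,C_{a+\alpha,b}+\frac b{a+b}\,\mathrm{Blue}_{a+b}\,C_{a,b+\alpha}.\tag{1}$$

### 2.3 Riffling two sequences

Take a red and a blue sequence of positive masses, each with finite sum. Their *riffle* is the list produced by repeating this step: choose one of the two sequences with probability proportional to its remaining total mass, and move its first remaining term to the output. Multiplying both sequences by a constant multiplies the riffle by that constant.

**Lemma 2.** *Let $a,b>0$, and let $V\sim\mathrm{Beta}(a,b)$, $R\sim\mathrm{GEM}(a)$ and $S\sim\mathrm{GEM}(b)$ be independent. Let $M_{a,b}$ be the law of the riffle of $VR$ (red) and $(1-V)S$ (blue). Then $M_{a,b}=C_{a,b}$.*

*Proof.* By (A), the first term is red with probability $a/(a+b)$. Condition on this event. Then $V\sim\mathrm{Beta}(a+1,b)$, while $R$ and $S$ keep their laws and all three remain independent.

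By (S), $R=(U,(1-U)R')$ with $U\sim\mathrm{Beta}(1-\alpha,a+\alpha)$ and $R'\sim\mathrm{GEM}(a+\alpha)$. Apply (B) with $(r,s,t)=(1-\alpha,a+\alpha,b)$. The first term of the riffle is
$$W=VU\sim\mathrm{Beta}(1-\alpha,a+b+\alpha),$$
and the sequences left to riffle are
$$(1-W)\,V'R'\quad\text{and}\quad(1-W)(1-V')S.$$
Here $V'\sim\mathrm{Beta}(a+\alpha,b)$, and $W,V',R',S$ are independent. So the conditional law of the riffle is $\mathrm{Red}_{a+b}\,M_{a+\alpha,b}$.

The blue case is symmetric. Hence the family $M$ also satisfies (1). By (∗) and induction on $n$, starting from $n=0$ and simultaneously for all $a,b$, the first $n$ terms have the same law under $M_{a,b}$ and $C_{a,b}$. ∎

### 2.4 The fragmentation side

**Proposition 3** (ordered duality). *Let $\theta>-\alpha$ and $P\sim\mathrm{GEM}(\theta)$. Let $I$ be a size-biased index of $P$, and let $\eta\sim\mathrm{GEM}(1-\alpha)$ be independent of $(P,I)$. Let $Z$ be the list that begins*
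$$\underbrace{P_1,\dots,P_{I-1}}_{\text{blue}},\ \underbrace{P_I\eta_1}_{\text{red}}$$
*and continues with the riffle of $(P_I\eta_2,P_I\eta_3,\dots)$ (red) and $(P_{I+1},P_{I+2},\dots)$ (blue). Then $Z\sim C_{1-\alpha,\,\theta+\alpha}$.*

*Proof.* Put $a=1-\alpha$ and $b=\theta+\alpha>0$, and write $L_b$ for the law of $Z$. By (S), $P=(V,(1-V)S)$ with $V\sim\mathrm{Beta}(a,b)$ and $S\sim\mathrm{GEM}(b)$ independent. Moreover,
$$\mathbb P(I=1\mid V,S,\eta)=V,\qquad \mathbb P(I=j+1\mid V,S,\eta)=(1-V)S_j\quad(j\ge1).\tag{2}$$

*The case $I=1$.* By (2), conditioning on $I=1$ is the same as conditioning the riffle of $V\eta$ and $(1-V)S$ to start with red, and $Z$ is then that riffle. By Lemma 2 and (1), this case has probability $a/(a+b)$, and the conditional law of $Z$ is $\mathrm{Red}_{a+b}\,C_{a+\alpha,b}$.

*The case $I>1$.* The first term of $Z$ is $V$, and it is blue. By (A), its conditional law is
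$$\mathrm{Beta}(a,b+1)=\mathrm{Beta}(1-\alpha,\,a+b+\alpha).$$
The weight $(1-V)S_j$ in (2) factorises. So, given $I>1$, the three objects $V$, $(S,I-1)$ and $\eta$ are independent, $S$ and $\eta$ keep their laws, and $I-1$ is a size-biased index of $S$. The rest of $Z$ is $1-V$ times the list built from $(S,I-1,\eta)$ by the rule of the proposition. Since $S\sim\mathrm{GEM}(\theta+\alpha)$, that list has law $L_{b+\alpha}$.

Combining the two cases,
$$L_b=\frac a{a+b}\,\mathrm{Red}_{a+b}\,C_{a+\alpha,b}+\frac b{a+b}\,\mathrm{Blue}_{a+b}\,L_{b+\alpha}.$$
Compare this with (1). By (∗) and induction on $n$, simultaneously for all $b>0$, the first $n$ terms have the same law under $L_b$ and $C_{a,b}$. ∎

### 2.5 Proof of Theorem 1

Each of (i) and (ii) specifies the joint law of $(X,Y)$. It therefore suffices to construct one pair that satisfies both.

Take $P,I,\eta,Z$ as in Proposition 3. Let $X=P^\downarrow$, and let $Y$ be the ranked sequence of the masses $P_j$ $(j\ne I)$ and $P_I\eta_k$ $(k\ge1)$. Fragmentation does not depend on the order in which $P$ or $\eta$ is listed, so (i) holds.

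By Proposition 3, the masses of $Z$ are $\mathrm{GEM}(\theta+1)$. In particular they sum to 1, so almost surely the riffle omits nothing. Thus $Y$ is the ranked sequence of masses of $Z$, and $Y\sim\mathrm{PD}(\alpha,\theta+1)$. Also, $X$ is obtained by replacing the red masses by their sum $P_I$ and ranking.

By the definition of $C_{1-\alpha,\theta+\alpha}$, the colours are independent of the masses and are distributed as the marks of $\mathrm{Coag}_{\alpha,\theta}$. They are i.i.d. given $H$, so this remains true after the terms are ranked by mass. Hence (ii) holds. ∎

## 3. Complements

The proof of Theorem 1 is complete and uses nothing from this section.

### 3.1 The first stick is a size-biased pick

This classical fact [8], an input to both proofs in [2], is now a consequence.

**Corollary 4.** *If $P\sim\mathrm{GEM}(\theta)$ and $I$ is a size-biased index of $P$, then*
$$(P_I,P_1,\dots,P_{I-1},P_{I+1},\dots)\sim\mathrm{GEM}(\theta).$$
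*In particular, $(P_1,P^\downarrow)$ and $(P_I,P^\downarrow)$ have the same law.*

*Proof.* By Proposition 3 and Lemma 2, $Z\sim M_{1-\alpha,\theta+\alpha}$. Record the total red mass, followed by the blue masses in order. For $Z$ this gives the displayed sequence. The riffle in Lemma 2 also has total mass 1 and so omits nothing. For it we get $(V,(1-V)S)$, which is $\mathrm{GEM}(\theta)$ by (S). ∎

### 3.2 The recursive-tree encoding

The paper [2] also encodes repeated fragmentation in a tree. For completeness we deduce that result, following the decomposition of the tree in [2, Section 6]. Its statement concerns exchangeable partitions, so here, as in [2], we use the classical Chinese restaurant theorem [9, Theorem 3.2]:

> Let $t>-\alpha$, and seat a first customer at a table. When there are $k$ tables, of sizes $n_1,\dots,n_k$, let the next customer join table $j$ with weight $n_j-\alpha$ or open a new table with weight $t+k\alpha$. The result is an exchangeable $(\alpha,t)$ partition, meaning that it has the law obtained by independent sampling from $\mathrm{PD}(\alpha,t)$ masses. Its asymptotic frequencies, in order of appearance, are $\mathrm{GEM}(t)$.

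The $(\alpha,\theta)$-recursive tree starts with a root 0 and its child 1. Vertices $2,3,\dots$ in turn choose an earlier vertex as parent. The root has weight $\theta+\alpha k_0$, and a vertex $v\ge1$ has weight $1-\alpha+\alpha k_v$, where $k_v$ is the current number of children of $v$.

Deleting $0,\dots,i$ leaves a partition $B^{(i)}$ of $\{i+1,i+2,\dots\}$ into subtrees, ordered by least element. Let $F^{(i)}$ be its sequence of asymptotic frequencies, and let $G^{(i)}=(F^{(i)})^\downarrow$.

**Theorem 5** ([2, Theorem 5.1]). *For $i\ge0$, $B^{(i)}$ is an exchangeable $(\alpha,\theta+i)$ partition and $F^{(i)}\sim\mathrm{GEM}(\theta+i)$. The sequence $(G^{(i)})$ is a Markov chain. Given $G^{(i)}$, we have $G^{(i+1)}\sim\mathrm{Frag}_\alpha(G^{(i)})$. Given $G^{(i+1)}$, we have $G^{(i)}\sim\mathrm{Coag}_{\alpha,\theta+i}(G^{(i+1)})$.*

*Proof.* Fix $i$, and let $T$ be the tree on $\{0,\dots,i\}$. During the growth, a block of size $m$ has total weight $m(1-\alpha)+(m-1)\alpha=m-\alpha$. When there are $k$ blocks, $T$ has total weight $\theta+i+k\alpha$. The Chinese restaurant theorem gives the claims about $B^{(i)}$ and $F^{(i)}$.

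Choose each parent in two stages: first a part ($T$ or a block), then a vertex in that part. The first stage depends only on the block sizes. The second depends only on earlier choices within the chosen part. Hence the following are independent:

- the partition $B^{(i)}$;
- the shapes of its subtrees, each of which, relabelled in order, is an $(\alpha,1-\alpha)$-recursive tree;
- the pair $(T,p)$, where $p_k\in T$ is the parent of the root of the $k$th block.

Vertex $i+1$ is the root of the first block. Deleting it therefore splits $F^{(i)}_1$ by an independent $\mathrm{GEM}(1-\alpha)$ sequence. Corollary 4 gives the forward transition, and Theorem 1 gives the backward one.

It remains to prove the Markov property. Given $T$, the sequence $p$ is a Pólya urn sequence with reinforcement $\alpha$, and so is exchangeable. Reorder it by the permutation that ranks $F^{(i)}$, and call the result $p'$. By exchangeability, $(T,p')$ is still independent of $B^{(i)}$ and the shapes. It is therefore independent of $(G^{(i)},G^{(i+1)})$.

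For $j<i$, each block of $B^{(j)}$ is, up to finitely many vertices, a union of ranked blocks of $B^{(i)}$ specified by $(T,p')$. Frequencies add over such unions because the $F^{(i)}_k$ sum to 1. So $(G^{(0)},\dots,G^{(i-1)})$ is a function of $G^{(i)}$ and $(T,p')$. It is thus conditionally independent of $G^{(i+1)}$ given $G^{(i)}$. ∎

## References

[1] J. Bertoin and C. Goldschmidt, Dual random fragmentation and coagulation and an application to the genealogy of Yule processes, in *Mathematics and Computer Science III*, Birkhäuser, 2004. arXiv:math/0408128.

[2] R. Dong, C. Goldschmidt and J. B. Martin, Coagulation–fragmentation duality, Poisson–Dirichlet distributions and random recursive trees, *Ann. Appl. Probab.* 16 (2006), 1733–1750. arXiv:math/0507591.

[3] M.-W. Ho, L. F. James and J. W. Lau, Gibbs partitions, Riemann–Liouville fractional operators, Mittag-Leffler functions, and fragmentations derived from stable subordinators. arXiv:1802.05352.

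[4] L. F. James, Poisson Dirichlet(α, θ)-bridge equations and coagulation-fragmentation duality. arXiv:0908.4436.

[5] L. F. James, Coag-Frag duality for a class of stable Poisson-Kingman mixtures. arXiv:1008.2420.

[6] J. F. C. Kingman, Random discrete distributions, *J. Roy. Statist. Soc. Ser. B* 37 (1975), 1–22.

[7] C. Lawless and J. Arbel, A simple proof of Pitman–Yor's Chinese restaurant process from its stick-breaking representation. arXiv:1810.06227.

[8] M. Perman, J. Pitman and M. Yor, Size-biased sampling of Poisson point processes and excursions, *Probab. Theory Related Fields* 92 (1992), 21–39.

[9] J. Pitman, *Combinatorial Stochastic Processes*, Lecture Notes in Mathematics 1875, Springer, 2006.

[10] J. Pitman and M. Yor, The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator, *Ann. Probab.* 25 (1997), 855–900.

[11] J. Sethuraman, A constructive definition of Dirichlet priors, *Statist. Sinica* 4 (1994), 639–650.
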